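# Northcott's theorem over finitely generated fields: a numerical criterion and the exact growth rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a finitely generated field of transcendence degree $d\ge1$ over $\mathbb Q$, polarized by nef hermitian line bundles $H_1,\dots,H_d$. Moriwaki proved Northcott's theorem for "fairly large" polarizations. We prove it whenever the $d$ intersection numbers $H_1\cdots H_d\cdot H_i$ are positive. This weaker condition is necessary and sufficient for the number of points of height at most $T$ to be $\exp(O(T^{d+1}))$. For projective space we determine the exact constant in the exponent.

## 1. Introduction

Put $n=d+1$. A *model* of $K$ is a normal integral scheme, projective and flat over $\mathbb Z$, with function field $K$ and smooth generic fibre. A *bundle* is a $C^\infty$-hermitian $\mathbb Q$-line bundle on a model. Bundles are written additively and identified with their pull-backs to higher models. Products denote arithmetic intersection numbers. A bundle is *nef* if it has semipositive curvature and nonnegative degree on every one-dimensional integral closed subscheme.

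A *polarization* is a tuple $\mathbf H=(H_1,\dots,H_d)$ of nef bundles. We set
$$\alpha(L)=H_1\cdots H_d\cdot L,\qquad \delta_i=\alpha(H_i),$$
and call $\mathbf H$ **nondegenerate** if $\delta_1,\dots,\delta_d>0$.

Let $K'/K$ be finite. A point $x\in\mathbb P^m(K')$ extends to a morphism from a model of $K'$ to $\mathbb P^m_{\mathbb Z}$. Let $L_x$ be the pull-back of $\mathcal O(1)$ with its Fubini–Study metric; it is nef. Moriwaki's height is
$$h(x)=h^{\mathbf H}(x)=\frac{H_1\cdots H_d\cdot L_x}{[K':K]}.$$
For a projective variety $X/K$ with an ample line bundle $\mathcal L$, the height $h^{\mathbf H}_{\mathcal L}$ of points and effective cycles is defined up to a bounded function [M2, §2]. We recall the formula in §3.

### Previous results

Moriwaki proved Northcott's theorem when every $H_i$ is big [M1, Theorem 4.3]. In [M2] he extended it, together with its version for cycles and the Bogomolov–Lang theorem, to *fairly large* polarizations. These are the polarizations on a model $B$ for which there are generically finite morphisms $\pi:B'\to B$ and $\nu:B'\to(\mathbb P^1_{\mathbb Z})^d$, and nef and big bundles $L_i$ on $\mathbb P^1_{\mathbb Z}$, with $\pi^*H_i\ge\nu^*p_i^*L_i$. Here $M\ge L$ means that a positive multiple of $M-L$ has a nonzero section of sup norm at most $1$. He also showed that ampleness on the generic fibre does not suffice.

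In [M3] he obtained counting bounds of the shape $\exp(CT^{d+1})$, with unspecified $C$, under a hypothesis of the same kind. Yuan and Zhang [YZ, Theorem 5.3.1] proved Northcott's theorem for adelic polarizations in which every $H_i$ is nef and big. To my knowledge, neither a necessary and sufficient condition nor the optimal constant $C$ was known.

### New results

Define
$$N_m(T)=\#\{x\in\mathbb P^m(K):h(x)\le T\},\qquad V=\sup\{L^{d+1}: L\text{ nef},\ \alpha(L)\le1\}\in(0,\infty].$$
The supremum runs over bundles on all models of $K$. We allow $N_m(T)=\infty$.

**Theorem 1.** *For every polarization and every $m\ge1$,*
$$\lim_{T\to\infty}\frac{\log N_m(T)}{T^{d+1}}=\frac{(m+1)\,V}{(d+1)!}.$$
*The number $V$ is finite if and only if $\mathbf H$ is nondegenerate, and then*
$$\frac{(d+1)!}{2d^d}\le V\,\delta_1\cdots\delta_d\le 2^{d(d-1)/2}.$$
*If $H_1=\dots=H_d=H$, then $V=(H^{d+1})^{-d}$.*

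This is a logarithmic form of Schanuel's theorem over $K$. For example, on $\mathbb Q(z)$ the Fubini–Study polarization has $H^2=1/2$, so $\log N_m(T)\sim(m+1)T^2$.

**Theorem 2.** *The following are equivalent.*

- (a) *$\mathbf H$ is nondegenerate.*
- (b) *For every polarization $\mathbf A$ there is $C>0$ such that, for every $(X,\mathcal L)$, we have $h^{\mathbf A}_{\mathcal L}\le C\,h^{\mathbf H}_{\mathcal L}+O(1)$ on all effective cycles of $X_{\overline K}$.*
- (c) *For every $(X,\mathcal L)$ and $e\ge1$, the number of $x\in X(\overline K)$ with $[K(x):K]\le e$ and $h^{\mathbf H}_{\mathcal L}(x)\le T$ is at most $\exp(O(T^{d+1}))$.*
- (d) *$\liminf_{T\to\infty}T^{-d-1}\log N_1(T)<\infty$.*

Fairly large polarizations are nondegenerate. When all generic fibres $H_{i,\mathbb Q}$ are big, the earlier theorems require *each* $H_i$ to be arithmetically big, whereas nondegeneracy requires this only of their *sum*. For every $d\ge2$ there are nondegenerate polarizations in which no $H_i$ is big and which are not fairly large (§7).

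**Corollary 3.** *Let $\mathbf H$ be nondegenerate.*

1. *For every $e\ge1$,*
$$\log\#\{x\in\mathbb P^1(\overline K):[K(x):K]=e,\ h(x)\le T\}\sim\frac{(e+1)V}{(d+1)!}(eT)^{d+1}.$$
2. *A geometrically irreducible projective variety over $K$ has only finitely many effective cycles over $\overline K$ of bounded height, degree and Galois orbit size.*
3. *Let $J/K$ be an abelian variety with a symmetric ample line bundle, and let $Y\subset J_{\overline K}$ be a subvariety. Let $\Gamma\subset J(\overline K)$ be a subgroup of finite rank, and $\gamma_1,\dots,\gamma_r$ a basis of $\Gamma\otimes\mathbb Q$. Suppose that for every $\varepsilon>0$ the points $y$ for which the Néron–Tate Gram determinant of $(\gamma_1,\dots,\gamma_r,y)$ is at most $\varepsilon$ are dense in $Y$. Then $Y$ is a translate of an abelian subvariety by a division point of $\Gamma$. Moreover, a subvariety has canonical height zero if and only if it is a torsion translate of an abelian subvariety.*

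In §8 we extend these results to all nef adelic polarizations. In that setting the growth condition in Theorem 2 cannot be dropped, and its exponent cannot be increased.

**Theorem 4.** *There is a nef polarization $H$ of $\mathbb Q(z)$, with continuous metric, such that $H^2=0$ and $\log N_m(T)=O(T^2\log^2T)$ for every $m$.*

I do not know whether bare finiteness can hold for a degenerate polarization with $C^\infty$ metrics.

**Sources of ideas.** Inequality (3) below is a known reverse Khovanskii–Teissier inequality; see [LX], and [HG] for arithmetic versions. The number $V^{-1/d}$ is an arithmetic analogue of Xiao's volume of a curve class [X]. Holschbach [Ho] proved a geometric asymptotic for divisors of bounded degree whose constant has the same shape as $(H^{d+1})^{-d}$.

## 2. Standard tools

Let $\mathbf 1$ be the trivial bundle with $\|1\|=\exp(-1)$. It is nef, and $\mathbf 1\cdot M_1\cdots M_d$ is the geometric intersection number $M_{1,\mathbb Q}\cdots M_{d,\mathbb Q}$.

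A bundle is *ample* if it is relatively ample, has positive curvature, and the sections of its sufficiently divisible multiples are generated by sections of sup norm less than $1$. We use the projection formula and the following facts.

**(F1) Positivity** ([Z]; [M1, §2]). Intersection numbers of nef bundles are nonnegative, and those of ample bundles are positive. If $L\le M$ and the $P_i$ are nef, then $LP_1\cdots P_d\le MP_1\cdots P_d$. On a given model, nef plus ample is ample, every bundle is a difference of ample bundles, and every bundle is $\le$ some ample bundle.

**(F2) Khovanskii–Teissier inequalities** [I, Theorem 2.9]. On a projective arithmetic variety $W$ of dimension $w\ge2$, let $P,Q$ be nef and let $\Omega$ be a product of $w-2$ nef bundles. Then
$$(PQ\Omega)^2\ge(P^2\Omega)(Q^2\Omega),\qquad (P^{w-1}Q)^w\ge(P^w)^{w-1}Q^w.$$

**(F3) Volumes** ([Y, Introduction and Theorem C]; see also [C]). Let $\widehat H^0(M)$ be the set of sections of sup norm at most $1$. The limit
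$$\widehat{\rm vol}(M)=\lim_k\, n!\,k^{-n}\log\#\widehat H^0(kM),$$
taken over integral multiples $kM$, exists. It equals $M^n$ if $M$ is ample. If $\widehat{\rm vol}(M)>0$, arithmetic Fujita approximation gives nef bundles $P\le M$, on higher models, with $P^n$ arbitrarily close to $\widehat{\rm vol}(M)$.

**(F4) Equality in the Hodge index theorem.** Let $B$ be a regular model, $A$ an ample bundle on $B$, and $F$ the algebraic closure of $\mathbb Q$ in $K$. Let $M=(D,g)$ be an arithmetic $\mathbb R$-divisor of $C^\infty$ type with $D_{\mathbb Q}A_{\mathbb Q}^{d-1}=0$ and $M^2A^{d-1}=0$. Then $D_{\mathbb Q}$ is a real combination of principal divisors ([M5, §2.2]; see also [I, Remark 2.8]). If moreover $D$ is vertical and $g=0$, then $D$ is a real combination of fibres of $B\to\operatorname{Spec}O_F$. This is Zariski's lemma [M4, Lemma 1.3].

**(F5) Class groups and alterations.** The Weil divisor class group ${\rm Cl}(B)$ of a model is finitely generated (Mordell–Weil–Néron–Roquette; see [K]). There is a generically finite surjection $B'\to B$ with $B'$ integral, regular and projective over $\mathbb Z$ [dJ, Theorem 8.2].

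**(F6) Plurisubharmonic functions** [GZ]. On a compact connected Kähler manifold $(Y,\omega)$, the $C\omega$-plurisubharmonic functions with mean in $[-C,C]$ form a compact subset of $L^1(Y)$. For continuous $\psi$, the function $u\mapsto\max(u-\psi)$ is upper semicontinuous on this set (Hartogs' lemma).

We normalize Green functions by $g=-\log\|1_D\|$. Let $M_1,\dots,M_d$ be bundles on $B$, and let $(D,g)$ be an arithmetic divisor on a higher model $\pi:B'\to B$. The recursive definition of intersection numbers and the projection formula give
$$(D,g)\,M_1\cdots M_d=(M_1\cdots M_d\mid\pi_*D)+\int_{B(\mathbb C)}g\,c_1(M_1)\cdots c_1(M_d).\tag{1}$$

For $0\neq f=(f_0,\dots,f_m)\in K^{m+1}$, put
$$D_f=\sum_\Gamma\max_i(-\operatorname{ord}_\Gamma f_i)\,\Gamma,\qquad |f|=\Big(\sum_i|f_i|^2\Big)^{1/2},$$
where $\Gamma$ runs over the prime divisors of $B$. If $f$ represents $x\in\mathbb P^m(K)$, then (1) gives
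$$L_x\,M_1\cdots M_d=(M_1\cdots M_d\mid D_f)+\int_{B(\mathbb C)}\log|f|\;c_1(M_1)\cdots c_1(M_d).\tag{2}$$
Since $D_{\lambda f}=D_f-\operatorname{div}\lambda$, the class $[D_f]\in{\rm Cl}(B)$ depends only on $x$.

## 3. An intersection inequality

In the situation of (F2), let $R$ be a third nef bundle. Then
$$(P^2\Omega)(QR\Omega)\le2\,(PQ\Omega)(PR\Omega).\tag{3}$$
Indeed, after adding a small ample bundle to every factor, we may assume that all these numbers are positive. For $s,t>0$, (F2) gives
$$(sPQ\Omega+tPR\Omega)^2\ge(P^2\Omega)\big((sQ+tR)^2\Omega\big)\ge2st\,(P^2\Omega)(QR\Omega).$$
Take $s=PR\Omega$ and $t=PQ\Omega$. Here and below, real coefficients are allowed by continuity.

**Proposition 3.1.** *For nef bundles $H_1,\dots,H_d$ and $L,L_0,\dots,L_d$, we have*
$$L^{n}\,\delta_1\cdots\delta_d\le2^{d(d-1)/2}\,\alpha(L)^{n},\tag{4}$$
$$(L_0\cdots L_d)\,\delta_1\cdots\delta_d\le C_d\prod_{j=0}^d\alpha(L_j),\qquad C_d=2^{d(d-1)/2}\frac{n^n}{n!}.\tag{5}$$
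*The same holds on an arithmetic variety of dimension $n+l$ if a fixed product of $l$ nef bundles is inserted in every intersection number.*

*Proof.* We use only (F1), (F2) and (3), so the proof also covers the last assertion. By perturbation, we may assume that all intersection numbers involved are positive.

For $I\subset\{1,\dots,d\}$ put
$$\beta(I)=L^{|I|+1}\prod_{k\notin I}H_k.$$
For distinct $i,j\notin I$, apply (3) with $(P,Q,R)=(L,H_i,H_j)$ and $\Omega=L^{|I|+1}\prod_{k\notin I\cup\{i,j\}}H_k$. This gives
$$\frac{\beta(I\cup\{i,j\})}{\beta(I\cup\{i\})}\le2\,\frac{\beta(I\cup\{j\})}{\beta(I)}.$$
Also $\beta(\emptyset)=\alpha(L)$, and $\beta(\{j\})\delta_j\le\alpha(L)^2$ by (F2). Removing $1,\dots,j-1$ one at a time, we obtain
$$\frac{\beta(\{1,\dots,j\})}{\beta(\{1,\dots,j-1\})}\le2^{j-1}\frac{\beta(\{j\})}{\beta(\emptyset)}\le2^{j-1}\frac{\alpha(L)}{\delta_j}.$$
Multiplying over $j=1,\dots,d$ proves (4).

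For (5), apply (4) to $L=\sum_jL_j/\alpha(L_j)$. We have $\alpha(L)=n$ and $L^n\ge n!\,L_0\cdots L_d/\prod_j\alpha(L_j)$. ∎

Let $Z\subset\mathbb P^m_{K'}$ be an integral subvariety of dimension $l$. Let $\mathcal Z$ be its closure in $\mathbb P^m_{B'}$, where $B'$ is a sufficiently high model of $K'$. Writing $O$ for the Fubini–Study bundle, set
$$\Phi(M_0,\dots,M_d)=\frac{(O^l M_0\cdots M_d\mid\mathcal Z)}{[K':K]\deg Z},\qquad h^{\mathbf H}(Z)=\frac{\Phi(O,H_1,\dots,H_d)}{l+1}.$$
The height of an effective $l$-cycle is the average of the heights of its components, weighted by degree and multiplicity. For general $(X,\mathcal L)$, one embeds $X$ by a multiple of $\mathcal L$ and divides by that multiple.

**Proposition 3.2.** *If $\mathbf H$ is nondegenerate and $\mathbf A=(A_1,\dots,A_d)$ is any polarization, then every effective cycle $Z$ on $\mathbb P^m_{\overline K}$ satisfies*
$$h^{\mathbf A}(Z)\le C_d\prod_{i=1}^d\frac{\alpha(A_i)}{\delta_i}\cdot h^{\mathbf H}(Z).$$

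*Proof.* We may assume that $Z$ is integral. Both sides of (5) are homogeneous of degree $n$ in the intersection form, so (5) holds for $\Phi$. If all $M_j$ come from a model of $K$, the projection formula gives $\Phi(M_0,\dots,M_d)=M_0\cdots M_d$. Now take $(L_0,\dots,L_d)=(O,A_1,\dots,A_d)$. ∎

**Proof of the assertions about $V$ in Theorem 1.** Suppose that $\mathbf H$ is nondegenerate. The upper bound for $V$ is (4). For the lower bound take $L=\sum_i H_i/\delta_i$. Then $\alpha(L)=d$, and the $d$ monomials $H_1\cdots H_dH_i$ in the expansion of $L^n$ give
$$L^n\ge \frac{d\cdot n!}{2\,\delta_1\cdots\delta_d}.$$
Dividing by $d^{\,n}$ gives the stated bound. If all $H_i$ equal $H$, then (F2) gives $L^n\le\alpha(L)^n/(H^n)^d$, with equality for multiples of $H$.

Now suppose that $\delta_i=0$. Choose an ample $A$ with $H_j\le A$ for all $j$. If $\alpha(A)=0$, the multiples of $A$ show that $V=\infty$. Otherwise, for $t>0$,
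$$\alpha(A+tH_i)=\alpha(A),\qquad (A+tH_i)^n\ge tH_iA^d\ge t\,\alpha(A),$$
and again $V=\infty$. ∎

## 4. The lower bound in Theorem 1

Here $\mathbf H$ is arbitrary. We show that, for $L$ ample on a model $B$ and $a>\alpha(L)$,
$$\liminf_{T\to\infty}\frac{\log N_m(T)}{T^n}\ge\frac{m+1}{n!}\,\frac{L^n}{a^n}.\tag{6}$$
By perturbation, (6) then holds for nef $L$. Taking the supremum gives the lower bound, also when $V=\infty$. In proving (6), we may replace $(L,a)$ by a positive multiple.

**Two coprime sections.** We may assume that $L$ is a line bundle generated by nonzero sections $w_1,\dots,w_r$ of norm less than $1$. Let $\Gamma_1,\dots,\Gamma_s$ be the horizontal components of $\operatorname{div}w_1$.

For each $b\ge1$ and each $j$, the condition that $\sum_i a_iw_i^b$ vanish on $\Gamma_j$ defines a proper subspace of $\mathbb Q^r$. These $s$ subspaces cannot cover $\{0,\dots,s\}^r$. For large $b$, all combinations with coefficients in $\{0,\dots,s\}$ have norm at most $1$.

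After replacing $L$ by $bL$, we therefore have $v_0,v_1\in\widehat H^0(L)$ with no common horizontal divisor. Fix a prime $p$ such that their common zero locus in $B_{\mathbb F_p}$ has dimension at most $d-2$. For $d=1$ this means that it is empty.

**Construction of points.** To $t=(t_0,\dots,t_m)\in\widehat H^0(kL)^{m+1}$ attach
$$s(t)=(v_0^k+pt_0,\ v_1^k+pt_1,\ t_2,\dots,t_m).$$
The entries have no common horizontal divisor. Indeed, the fibre over $p$ of such a divisor would have dimension $d-1$ and lie in $\{v_0=v_1=0\}$. In particular $s(t)\ne0$, and it defines a point $x(t)\in\mathbb P^m(K)$.

On a model where $x(t)$ is a morphism, $kL-L_{x(t)}$ has a section of pointwise norm
$$\Big(\sum_i\|s_i(t)\|^2\Big)^{1/2}\le(p+1)\sqrt{m+1}.$$
Hence $L_{x(t)}\le kL+c\mathbf 1$, with $c$ independent of $k$ and $t$. By (F1), $h(x(t))\le ka$ for large $k$.

**The fibres of $t\mapsto x(t)$.** Suppose that $s(t')=\lambda s(t)$ with $\lambda\in K^\times$. Then $\lambda$ has no horizontal zero or pole, so it lies in the number field $F=H^0(B_{\mathbb Q},\mathcal O)$. Thus $s(t')$ is a vector of norm at most $p+1$ in the lattice
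$$Fs(t)\cap H^0(B,kL)^{m+1},$$
which has rank $[F:\mathbb Q]$.

For a nonzero section $\sigma$ of $kL$, formula (1) gives
$$0\le(L^d\mid\operatorname{div}\sigma)\le kL^n+L_{\mathbb Q}^d\log\|\sigma\|_{\sup}.$$
So nonzero vectors of this lattice have norm at least $\exp(-kL^n/L^d_{\mathbb Q})$. By packing balls, each fibre has at most $\exp(O(k))$ elements.

We conclude that
$$\log N_m(ka)\ge(m+1)\log\#\widehat H^0(kL)-O(k).$$
Since $n\ge2$, (F3) and the monotonicity of $N_m$ give (6). ∎

## 5. The upper bound in Theorem 1

We may assume that $\mathbf H$ is nondegenerate. Fix a model $B$ carrying $\mathbf H$, and an ample bundle $A$ on $B$ with curvature $\omega$. The connected components $B_\sigma$ of $B(\mathbb C)$ are indexed by the embeddings $\sigma:F\to\mathbb C$.

The bundles $L_x$ live on infinitely many models. We will show that finitely many bundles suffice to account for all points, with an arbitrarily small loss.

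**Lemma 5.1.** *Fix a norm on ${\rm Cl}(B)\otimes\mathbb R$. There is $C$ such that $\|[D_f]\|\le C\,h(x)$ whenever $f$ represents $x\in\mathbb P^m(K)$.*

*Proof.* Let $\pi:B'\to B$ be a regular alteration. The pulled-back polarization is nondegenerate, and heights are multiplied by $\deg\pi$. The divisor attached to $f$ on $B'$ pushes forward to $(\deg\pi)D_f$. Since $\pi_*$ is linear on class groups, it suffices to prove the lemma when $B$ is regular.

Let $\mathcal M$ be the real vector space of arithmetic $\mathbb R$-divisors $M$ of $C^\infty$ type with $c_1(M)\wedge\omega^{d-1}=0$. For $M\in\mathcal M$, put
$$\lambda_M(D)=(MA^{d-1}\mid D).$$
By (1), this equals $(D,g)MA^{d-1}$ for any Green function $g$. It therefore defines a linear form on ${\rm Cl}(B)\otimes\mathbb R$.

By (2), $\lambda_M(D_f)=L_xMA^{d-1}$. Since $M$ is a real combination of nef bundles, Proposition 3.2 gives
$$|\lambda_M(D_f)|\le C_M\,h(x).$$
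The space ${\rm Cl}(B)\otimes\mathbb R$ is finite-dimensional. So it remains to show that the forms $\lambda_M$ have trivial common kernel.

Let $D$ be an $\mathbb R$-divisor killed by all of them. Taking $M=\mathbf 1$ gives $D_{\mathbb Q}A_{\mathbb Q}^{d-1}=0$. The degrees of $D$ on the conjugate varieties $B_\sigma$ are equal, so all of them vanish. Solving a Laplace equation on each $B_\sigma$, we find a conjugation-invariant Green function $g$ with $M=(D,g)\in\mathcal M$. Then $M^2A^{d-1}=\lambda_M(D)=0$.

By (F4), we may subtract a real combination of principal divisors and assume that $D$ is vertical. Now $(D,0)\in\mathcal M$, so $(D,0)^2A^{d-1}=0$. By (F4) again, $D$ is a real combination of fibres over $O_F$. These are torsion in ${\rm Cl}(B)$, because $F$ has finite class number. Hence $[D]=0$. ∎

Below, $C$ denotes constants independent of $x$ and $T$.

**Step 1: normalized coordinates.** Choose prime divisors $E_1,\dots,E_r$ generating ${\rm Cl}(B)$. Choose Green functions $g_j\ge0$ of $C^\infty$ type for their restrictions to the manifold $B(\mathbb C)$.

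Let $T\ge1$ and $h(x)\le T$. The group ${\rm Cl}(B)$ is the sum of a lattice and a finite group. So by Lemma 5.1 we can choose coordinates $f$ for $x$ with
$$D_f=\sum_jc_jE_j,\qquad |c_j|\le CT.$$
Put $u=\log|f|-\sum_jc_jg_j$. The $f_i$ are holomorphic sections of $\mathcal O(D_f)$ on $B(\mathbb C)$, and $u=\frac12\log\sum_i\|f_i\|^2$ for the metric defined by $\sum_jc_jg_j$. Hence $u$ is $CT\omega$-plurisubharmonic.

Multiplying $f$ by $\eta\in O_F^\times$ preserves $D_f$ and adds $\log|\sigma(\eta)|$ to $u$ on $B_\sigma$. By Dirichlet's unit theorem, we may arrange that the means of $u$ on the various $B_\sigma$, with respect to $\omega^d$, differ by at most $C$. By (2),
$$L_xA^d=\sum_jc_j\Big((A^d\mid E_j)+\int g_j\,\omega^d\Big)+\int u\,\omega^d.$$
Proposition 3.2 gives $0\le L_xA^d\le CT$. Therefore each of these means has absolute value at most $CT$.

Let $\mu=c_1(H_1)\cdots c_1(H_d)$, a smooth nonnegative measure. Define a continuous linear form on $\mathbb R^r\times L^1(B(\mathbb C))$ by
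$$\ell(b,\psi)=\sum_jb_j\Big((H_1\cdots H_d\mid E_j)+\int g_j\,d\mu\Big)+\int\psi\,d\mu.$$
By (2), $\ell(c,u)=h(x)$.

Thus $(c/T,u/T)$ lies in the set $\mathcal K$ of pairs $(c',u')$ such that:

- $|c'_j|\le C$ for all $j$;
- $u'$ is conjugation-invariant and $C\omega$-plurisubharmonic, with mean in $[-C,C]$ on each $B_\sigma$;
- $\ell(c',u')\le1$.

This set is independent of $x$ and $T$, and it is compact by (F6).

**Step 2: a finite cover.** Fix $\varepsilon>0$. Call $(b,\psi)$ *admissible* if $b\in\mathbb Q^r$, the function $\psi$ is smooth and conjugation-invariant, and $\ell(b,\psi)<1+\varepsilon$. By (F6), the set
$$U(b,\psi)=\{(c',u')\in\mathcal K:\ c'_j<b_j\text{ for all }j,\ \max(u'-\psi)<0\}$$
is open in $\mathcal K$.

An upper semicontinuous function on a compact manifold is a decreasing limit of smooth functions. By monotone convergence, the sets $U(b,\psi)$ with $(b,\psi)$ admissible therefore cover $\mathcal K$. Choose a finite subcover, and a common denominator $q$ of the vectors $b$ that occur in it.

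**Step 3: a bundle for each member of the cover.** Fix $(b,\psi)$ in the subcover. The Weil divisor $G=q\sum_j b_jE_j$ need not be Cartier. Let $\pi:B'\to B$ be the normalized blow-up of the fractional ideal $\mathcal I=\mathcal O_B(-G)$, and write $\mathcal I\mathcal O_{B'}=\mathcal O_{B'}(-G')$. The map $\pi$ is an isomorphism over the regular locus of $B$. In particular $B'_{\mathbb Q}=B_{\mathbb Q}$ and $\pi_*G'=G$.

For $\varphi\in K^\times$ and $k\ge1$, we have
$$\operatorname{div}\varphi+kG\ge0\text{ on }B\quad\Longrightarrow\quad\operatorname{div}\varphi+kG'\ge0\text{ on }B'.\tag{7}$$
Indeed, the left side gives $\varphi\,\mathcal I^k\subset\mathcal O_B$, by normality.

Let $M$ be the bundle on $B'$ defined by $\big(G'/q,\ \sum_jb_jg_j+\psi\big)$. By (1), $\alpha(M)=\ell(b,\psi)<1+\varepsilon$. Every nef $P\le M$ then has $\alpha(P)<1+\varepsilon$, and so $P^n\le V(1+\varepsilon)^n$. By Fujita approximation (F3),
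$$\widehat{\rm vol}(M)\le V(1+\varepsilon)^n.\tag{8}$$

**Step 4: counting.** Let $T=kq$ and $h(x)\le T$, and take $f,c,u$ as in Step 1. The pair $(c/T,u/T)$ lies in some $U(b,\psi)$ of the subcover. Then $D_f\le kG$ and, since $g_j\ge0$,
$$\log|f_i|\le\sum_jc_jg_j+u\le T\Big(\sum_jb_jg_j+\psi\Big).$$
Together with (7), this shows that $f_0,\dots,f_m\in\widehat H^0(TM)$. Hence
$$N_m(T)\le\sum_M\big(\#\widehat H^0(TM)\big)^{m+1},$$
where the sum runs over a finite set independent of $T$.

By (8) and the monotonicity of $N_m$,
$$\limsup_{T\to\infty}\frac{\log N_m(T)}{T^n}\le\frac{m+1}{n!}V(1+\varepsilon)^n.$$
Letting $\varepsilon\to0$ completes the proof of Theorem 1. ∎

## 6. Proofs of Theorem 2 and Corollary 3

**Corollary 3(1).** We may assume that $e\ge2$. Put $\kappa=V/n!$, so that $0<\kappa<\infty$.

Define the height of a binary form as the height of its coefficient vector. Under multiplication of forms, the divisors $D_f$ add, by Gauss's lemma. The functions $\log|f|$ add up to an error bounded in terms of the degrees. Applying (2) over a field of definition gives
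$$|h(P_1P_2)-h(P_1)-h(P_2)|\le C(e)\,\alpha(\mathbf 1)$$
for forms over $\overline K$ of total degree at most $e$.

Conjugate points have the same height. So a point $x$ of degree $e$ has a minimal form of height $e\,h(x)+O(1)$, and each irreducible form of degree $e$ arises from exactly $e$ points.

We count forms over $K$ up to scalars. By Theorem 1, the number of forms of degree $e$ and height at most $S$ is $\exp\big(((e+1)\kappa+o(1))S^n\big)$.

A reducible one is a product of two forms of degree at most $e-1$, whose heights are bounded by integers $S_1,S_2\ge0$ with $S_1+S_2\le S+O(1)$. By Theorem 1,
$$\log N_{e-1}(S_i)\le(e\kappa+\varepsilon)S_i^n+O_\varepsilon(1).$$
Since $S_1^n+S_2^n\le(S_1+S_2)^n$, there are at most $\exp\big((e\kappa+o(1))S^n\big)$ reducible forms. They are negligible, and taking $S=eT+O(1)$ proves the claim. ∎

**Theorem 2.** Proposition 3.2 gives (a)⇒(b). For (b)⇒(d), take $\mathbf A$ ample and apply Theorem 1 to $\mathbf A$. Theorem 1 also gives (d)⇒(a), and (c)⇒(d) is trivial.

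For (a)⇒(c), we may assume that $X=\mathbb P^m$. If $x_j\ne0$, then $x$ is determined by the points $(x_j:x_i)\in\mathbb P^1(\overline K)$. These have degree at most $e$ and, by (2), height at most $h(x)$. Now apply Corollary 3(1). ∎

**Corollary 3(2) and (3).** For an ample polarization $\mathbf A$, these statements are Theorems 3.1, II and III of [M2]. By Proposition 3.2, each of $h^{\mathbf A}_{\mathcal L}$ and $h^{\mathbf H}_{\mathcal L}$ is bounded by a constant multiple of the other plus $O(1)$, uniformly on effective cycles. This proves (2).

Passing to Tate's limit gives
$$C^{-1}\hat h^{\mathbf A}\le\hat h^{\mathbf H}\le C\hat h^{\mathbf A}$$
on points and subvarieties of $J$. The determinant is monotone on positive semidefinite matrices, so the two Gram determinants agree up to a factor of at most $C^{r+1}$. The conditions in (3) are therefore the same for $\mathbf H$ and for $\mathbf A$. ∎

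## 7. Comparison with the earlier hypotheses

Suppose that $\mathbf H$ is fairly large, with $\pi,\nu,L_i$ as in §1. By (F1) and the projection formula,
$$(\deg\pi)\,\delta_i\ge(\deg\nu)\,L_i^2\prod_{j\ne i}\deg L_{j,\mathbb Q}>0.$$
So $\mathbf H$ is nondegenerate.

Moreover, $\pi^*H_i\ge\varepsilon\mathbf 1$ for some $\varepsilon>0$, because $L_i$ is big. Hence $H_i^n\ge\varepsilon H_{i,\mathbb Q}^d$. If $H_{i,\mathbb Q}$ is big, fair largeness thus forces $H_i^n>0$. Nondegeneracy asks for less.

**Proposition 7.1.** *If every $H_{i,\mathbb Q}$ is big, then $\mathbf H$ is nondegenerate if and only if $(H_1+\dots+H_d)^{d+1}>0$.*

*Proof.* We have $\delta_i\le(\sum_j H_j)^n$, which gives one direction.

Suppose that a monomial $H_iH_j\Omega$ of degree $n$ in $H_1,\dots,H_d$ vanishes. Apply (3) with $(P,Q,R)=(H_i,H_j,\mathbf 1)$. The number $\mathbf 1\cdot H_j\Omega$ is a geometric intersection number of nef and big classes, so it is positive. Hence $H_i^2\Omega=0$. In other words, a vanishing monomial still vanishes when one factor is replaced by a copy of another factor.

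Every $H_j$ occurs in the monomial $\delta_i$. So every monomial of degree $n$ can be reached from $\delta_i$ by such replacements, each lowering an exponent that is too large and raising one that is too small. Thus $\delta_i=0$ implies $(\sum_j H_j)^n=0$. ∎

**Example.** The final remark of [M2] gives an elliptic curve $E$ with everywhere good reduction over a number field. Its abelian scheme $\mathcal E$ carries a nef bundle $H$, ample on the generic fibre, with $[2]^*H=4H$.

Let $d\ge2$, and put $\Lambda=\sum_i p_i^*H$ on $\mathcal E^d$. The projection formula for $[2]$ gives $4^{d+1}\Lambda^{n}=4^d\Lambda^{n}$, so $\Lambda^n=0$. After enlarging the number field, choose a non-torsion section $a$ of $\mathcal E^d$, with translation $\tau_a$. Set
$$\mathbf H=(\Lambda,\dots,\Lambda,\tau_a^*\Lambda).$$
Every $H_i$ is generically ample and has $H_i^n=0$. So no $H_i$ is big, and $\mathbf H$ is not fairly large.

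The height on algebraic points defined by $\Lambda$ is a Néron–Tate height $\hat h$, and
$$\hat h(y)+\hat h(y+a)\ge\tfrac12\hat h(a)>0.$$
Hence $\sum_i H_i-\varepsilon\mathbf 1$ is nef for small $\varepsilon>0$, which gives $(\sum_i H_i)^n>0$. By Proposition 7.1, $\mathbf H$ is nondegenerate.

## 8. Adelic polarizations

A *limit polarization* is a sequence of polarizations $\mathbf H^{(k)}$ for which there are an ample bundle $A$ and positive rationals $\varepsilon_k\to0$ with
$$-\varepsilon_kA\le H_i^{(l)}-H_i^{(k)}\le\varepsilon_kA\qquad(l\ge k).$$
Tuples of nef adelic line bundles on $K$ in the sense of [YZ] are of this form. Indeed, a boundary divisor is bounded by an ample bundle, and continuous semipositive metrics can be regularized as in the proof of [I, Lemma 2.3].

Enlarging $A$, assume that $H_i^{(k)}\le A$ for all $i$ and $k$. Changing one factor at a time and using (F1), we get
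$$|\alpha^{(l)}(L)-\alpha^{(k)}(L)|\le d\,\varepsilon_k\,A^dL\qquad(L\text{ nef},\ l\ge k).\tag{9}$$
The same estimate holds on the varieties $\mathcal Z$ of §3. So $\alpha$, the $\delta_i$ and all heights are defined as limits. We define $V$ from $\alpha$ as before.

**Proposition 8.1.** *Theorems 1 and 2 and Corollary 3 hold for limit polarizations.*

*Proof.* Propositions 3.1 and 3.2 pass to the limit. Section 4 uses only that $\alpha$ is linear and monotone, so it applies unchanged. If $\delta_i=0$, the argument of §3 gives $V=\infty$, using $A+tH_i^{(k)}$ with $k$ large in terms of $t$.

If all $\delta_i>0$, then (5) gives $A^dL\le C\alpha(L)$ for all nef $L$. By (9), there are $\eta_k\to0$ with
$$(1-\eta_k)\alpha(L)\le\alpha^{(k)}(L)\le(1+\eta_k)\alpha(L)\qquad(L\text{ nef}).$$
Hence $V^{(k)}\to V$. Taking $L=L_x$ gives $N_m(T)\le N_m^{(k)}((1+\eta_k)T)$. Theorem 1 follows by letting $k\to\infty$, and the deductions of §6 are unchanged. ∎

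### Proof of Theorem 4

We construct a thin Cantor set of capacity one, and translate it so that it stays away from algebraic numbers of small height.

**The potential.** For $j\ge0$ let $a_j=\exp\big(2^{j+3}/(j+1)^2\big)$. Then $a_j\ge20$, and $\gamma=\sum_j2^{-j-1}\log a_j$ is finite. Define real polynomials
$$w_0(z)=\exp(-\gamma)\,z,\qquad w_{j+1}=a_j(w_j^2-1).$$
We have $\big|\log^+|w_{j+1}|-2\log^+|w_j|\big|\le\log(2a_j)$. So $2^{-j}\log^+|w_j|$ converges uniformly to a continuous subharmonic function $G\ge0$. By the choice of $\gamma$, $G(z)-\log|z|\to0$ as $z\to\infty$.

If $|w_j(z)|\ge2$, then $|w_{i+1}(z)|\ge\sqrt{a_i}\,|w_i(z)|^2$ for all $i\ge j$. Therefore
$$G(z)\ge\sum_{i\ge j}\frac2{(i+1)^2}\ge\frac2{j+1}\qquad\text{outside }S_j:=\{|w_j|\le2\}.\tag{10}$$
Near a point where $G>0$, some $|w_j|$ exceeds $2$, so $G$ is a uniform limit of harmonic functions there. Thus $G$ is harmonic on $\{G>0\}$.

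The inverse branches $w\mapsto\pm\sqrt{1+w/a_i}$ map the disc $|w|\le2$ into itself, with Lipschitz constant at most $1/a_i$. So for $j\ge1$, the set $S_j$ is covered by $2^j$ sets of diameter at most $4\exp(\gamma)/a_{j-1}$.

**The translation.** Choose $C_0$ with $\big|G(z-t)-\log^+|z|\big|\le C_0$ for all $z\in\mathbb C$ and $t\in[0,1]$. Let $R_k$ be the set of roots of integer polynomials of degree $k$ and logarithmic Mahler measure at most $(C_0+1)k$. The coefficients of a polynomial of degree $k$ are at most $2^k$ times its Mahler measure, so $\#R_k\le\exp(O(k^2))$.

Put $j_k=\lceil3\log_2k\rceil+1$. The set of $t\in[0,1]$ for which $R_k-t$ meets $S_{j_k}$ has measure at most
$$\#R_k\cdot\frac{2^{j_k+2}\exp(\gamma)}{a_{j_k-1}}\le\exp\big(O(k^2)-k^3/j_k^2\big).$$
This is summable in $k$. By the Borel–Cantelli lemma and (10), there is $t\in[0,1]$ such that $g(z)=G(z-t)$ satisfies
$$g\ge\frac2{j_k+1}\quad\text{on }R_k,\text{ for all large }k.\tag{11}$$

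**The polarization.** Let $H$ be $\mathcal O(1)$ on $\mathbb P^1_{\mathbb Z}$, with Green function $g$ for the divisor at infinity. Its curvature is a probability measure $\mu$ supported on $\{g=0\}$. We have $g(\zeta)=\int\log|z-\zeta|\,d\mu(z)$, since the difference is harmonic and tends to $0$ at infinity. For a nonzero $P=a\prod_{i=1}^k(z-\zeta_i)\in\mathbb Z[z]$, put
$$m_\mu(P)=\int\log|P|\,d\mu=\log|a|+\sum_ig(\zeta_i)\ge0.$$
The section at infinity has arithmetic degree $0$. The horizontal curve defined by an irreducible $P$ has arithmetic degree $m_\mu(P)$. So $H$ is nef, and $H^2=\int g\,d\mu=0$.

**The count.** The number $m_\mu(P)$ differs from the logarithmic Mahler measure of $P$ by at most $C_0k$. So either $m_\mu(P)>k$, or all roots of $P$ lie in $R_k$. In both cases, using (11) in the second, $m_\mu(P)\ge c\,k/\log k$ for large $k$, with a fixed $c>0$.

Hence $m_\mu(P)\le T$ forces both the degree and the logarithmic Mahler measure of $P$ to be $O(T\log T)$. There are at most $\exp(O(T^2\log^2T))$ such polynomials.

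Finally, write $x\in\mathbb P^m(\mathbb Q(z))$ as $(P_0:\dots:P_m)$ with coprime $P_i\in\mathbb Z[z]$. Formula (2) persists under uniform limits of semipositive metrics, and it gives $h(x)\ge m_\mu(P_i)$ for each nonzero $P_i$. The theorem follows. ∎

The Green function $\log^+|z|$ also defines a nef metric on $\mathcal O(1)$ with $H^2=0$. For it, the points $(1:z^k)$ have bounded height. So for continuous metrics the numbers $\delta_i$ do not determine bare finiteness, although they do determine the quantitative Northcott property of Theorem 2.
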